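\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\overline \C}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Uniform perfectness and generators]{Uniformly perfect Julia sets and the generators of a semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Julia set of an arbitrary non-elementary rational semigroup to be uniformly perfect. It involves one generator at a time and determines the supremum of the moduli of separating annuli to within~$1$. It follows that the Julia set is uniformly perfect whenever the generators have degree at least two and the closure of the union of their Julia sets is uniformly perfect. If the generators have Lipschitz constants at most $L$, then all separating annuli have modulus at most $\frac{3}{2\pi}\log L+2$, which is sharp up to the additive constant. We also give a criterion for quasiregular semigroups in every dimension.
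\end{abstract}

\maketitle

\section{Introduction}

By a rational semigroup we mean a family $G$ of nonconstant rational maps of the Riemann sphere $\CC$ which is closed under composition. The notation $G=\langle g_i:i\in I\rangle$ indicates a set of generators, which may be infinite and may include M\"obius maps. Limit sets of Kleinian groups and attractors of linear iterated function systems (IFS's) occur among the Julia sets $J(G)$ of such semigroups. We ask when $J(G)$ is uniformly perfect, that is, when the supremum $M(J(G))$ of the moduli of the annuli separating it is finite.

This is so for finitely generated Kleinian groups (Pommerenke~\cite{P}) and for a single rational map (Eremenko~\cite{Er}, Hinkkanen~\cite{Hi}, Ma\~n\'e and da Rocha~\cite{MdR}; see Sugawa~\cite{Sg1} for an explicit bound). Hinkkanen and Martin~\cite{HM2} treated finitely many generators of degree at least two, and showed that uniform perfectness can fail for infinitely many. Stankewitz~\cite[Theorem~3.1]{St1} proved that $J(G)$ is uniformly perfect for every non-elementary $G$ whose generators have uniformly bounded spherical Lipschitz constants. Fletcher~\cite[Theorem~4.7]{Fl} extended this to quasiregular semigroups with uniformly H\"older generators. Sumi obtained the same conclusion for subsemigroups of a semigroup generated by a compact family of maps of degree at least two~\cite{Su1}, and for postcritically bounded polynomial semigroups~\cite[Theorem~2.22]{Su2}. Further sufficient conditions are known for Kleinian groups~\cite{Sg2} and for analytic IFS's~\cite{St2,CFSS}.

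In this paper we remove the hypothesis on the generators from Stankewitz's theorem. Theorem~\ref{main} shows that, for every non-elementary $G$, the number $M(J(G))$ is determined to within $1$ by those annuli which are detected by a few marked points and a single application of a single generator. We draw two main consequences. First, if the generators have degree at least two, then
$$M(J(G))\le M\Bigl(\,\overline{\textstyle\bigcup_{i\in I}J(g_i)}\,\Bigr)+1,$$
whatever their degrees, derivatives and critical orbits may be (Corollary~\ref{sub}). This applies to semigroups covered by none of the results above (Example~\ref{primes}). Second, if the Lipschitz constants are at most $L$, then
$$M(J(G))\le \frac{3}{2\pi}\log L+2,$$
and the coefficient $3/(2\pi)$ is best possible (Theorem~\ref{lip} and Example~\ref{sharp}). The proof in~\cite{St1} is by contradiction and gives no bound. In Theorem~\ref{qr} we give a necessary and sufficient condition for quasiregular semigroups which contains Fletcher's theorem. In Theorem~\ref{ifs} we characterize the separated infinite linear IFS's with uniformly perfect attractor in terms of fixed points and ratios alone.

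The idea of following the images of a hyperbolically short curve comes from the proofs for a single map~\cite{Er,MdR}. The idea of examining the step at which a small set first becomes large is that of~\cite{St1}, where it is adapted from~\cite{CG}. Here we measure size by counting preimages of marked points instead of by diameter, and this is what makes a Lipschitz bound unnecessary. Corollary~\ref{sub} may be viewed as a quantitative counterpart of Sumi's connectedness criterion~\cite[Theorem~2.1]{Su2}.

\section{Definitions and basic facts}

\begin{definition}
The set of normality $N(G)$ is the largest open set on which $G$ is a normal family, and $J(G)=\CC\setminus N(G)$. We call $G$ non-elementary if $J(G)$ has at least three points. We write $J(g)$ for $J(\langle g\rangle)$ and $G^1$ for $G\cup\{\mathrm{id}\}$.
\end{definition}

\begin{proposition}[\cite{HM1}; see also \cite{St1}, Section 2]\label{basic}
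For each $f\in G$ we have $f(N(G))\subset N(G)$ and $f^{-1}(J(G))\subset J(G)$. If $G$ is non-elementary, then $J(G)$ is perfect.
\end{proposition}

In particular, for $f,g\in G^1$ and any set $U$,
\begin{equation}\label{step}
g(f(U))\cap J(G)\subset g\bigl(f(U)\cap J(G)\bigr).
\end{equation}
By Montel's theorem, a closed set with at least three points which is backward invariant under the generators contains $J(G)$.

Let $\chi$ be the chordal metric, normalized so that $\diam\CC=1$. The Lipschitz constant of a rational map $g$ is the same for the chordal and spherical metrics, namely
$$\Lip g=\max_{z\in\CC}\frac{|g'(z)|(1+|z|^2)}{1+|g(z)|^2}.$$
Computing area gives $(\Lip g)^2\ge\deg g\ge1$.

\begin{definition}
An annulus is a doubly connected domain $A\subset\CC$. If $A$ is conformally equivalent to $\{r<|z|<R\}$, then $\md A=\frac1{2\pi}\log\frac Rr$. The two components of $\CC\setminus A$ are the \emph{sides} of $A$. The annulus separates a compact set $F$ if $A\cap F=\emptyset$ and both sides meet $F$. We let $M(F)$ be the supremum of the moduli of the annuli separating $F$, with $\sup\emptyset=0$. A compact set $F$ with at least two points is uniformly perfect if $M(F)<\infty$.
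\end{definition}

\begin{othertheorem}[Teichm\"uller; see \cite{A}, Chapter III]\label{teich}
If one side of $A$ contains distinct points $a,a'$ and the other contains distinct points $b,b'$, then
$$e^{2\pi\md A}\le16\left(1+\frac{\chi(a,b)\,\chi(a',b')}{\chi(a,a')\,\chi(b,b')}\right).$$
\end{othertheorem}

The quotient here is the absolute value of a cross ratio, so for finite points it may be computed with Euclidean distances.

Hyperbolic metrics have curvature $-1$ and are taken componentwise. The core curve of an annulus $A$ has length $\pi/\md A$ in the metric of $A$.

\begin{othertheorem}[\cite{Y}; \cite{Hub}, Section 3.8]\label{collar}
On a hyperbolic Riemann surface, a primitive closed geodesic of length less than $4\log(1+\sqrt2)$ is simple. If a simple closed geodesic has length $\ell$ and $\sinh w\,\sinh(\ell/2)=1$, then its $w$-neighborhood is an embedded annulus, called its collar.
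\end{othertheorem}

\begin{lemma}\label{short}
Let $F\subset\CC$ be a nonempty perfect set and let $\gamma$ be a closed curve in $\CC\setminus F$ of hyperbolic length at most $\ell<\pi$. Then, in $\CC\setminus F$, the curve $\gamma$ is either null-homotopic or freely homotopic to a curve in an annulus $B$ which separates $F$ and has $\md B\ge\pi/\ell-1$.
\end{lemma}

\begin{proof}
Since $F$ has no isolated points, the component of $\CC\setminus F$ containing $\gamma$ has no cusps. So if $\gamma$ is not null-homotopic, it is freely homotopic to a multiple of a primitive closed geodesic $\beta$ of length $s\le\ell$. As $\pi<4\log(1+\sqrt2)$, this geodesic is simple. Its collar $B$ satisfies
$$\md B=\frac2s\Bigl(\frac\pi2-\arctan\sinh\frac s2\Bigr)\ge\frac\pi s-1\ge\frac\pi\ell-1 .$$
Both Jordan domains bounded by $\beta$ meet $F$, because $\beta$ is not null-homotopic. Hence $B$ separates $F$.
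\end{proof}

\section{The main results}

Below, ``two points'' always means at least two distinct points.

\begin{definition}\label{first}
A \emph{marking} of a non-elementary rational semigroup $G=\langle g_i:i\in I\rangle$ is a choice of three-point subsets $Y$ and $Y_i$, $i\in I$, of $J(G)$. An annulus $A\subset N(G)$ is of \emph{first level} if one side of $A$ contains two points of $Y$ and, for some $i$, the other side $E$ has the property that $E$ or $g_i(E)$ contains two points of $Y_i$.
\end{definition}

One may always take $Y_i=Y$. The condition then says that $A$ separates two points of $Y$ from two points which a single generator sends to different points of $Y$.

\begin{theorem}\label{main}
Let $G=\langle g_i:i\in I\rangle$ be a non-elementary rational semigroup with any marking, and let $\mu\in[0,\infty]$ be the supremum of the moduli of the annuli of first level. Then
$$\mu\le M(J(G))\le\mu+1.$$
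In particular, $J(G)$ is uniformly perfect if and only if $\mu<\infty$.
\end{theorem}

\begin{proof}
Write $J=J(G)$. By backward invariance an annulus of first level separates $J$, which gives the first inequality.

Suppose that $A$ separates $J$ and $\md A>\mu+1$. Since $J$ is perfect, neither side of $A$ is a single point, so $\md A<\infty$. Put $\ell=\pi/\md A$, so that $\ell<\pi$ and $\pi/\ell-1>\mu$. Let $\gamma$ be the core curve of $A$. Of the two Jordan domains bounded by $\gamma$, let $D$ be the one containing at most one point of $Y$. Then $D$ meets $J$. We will show that $G$ is normal on $D$, which is a contradiction.

For $f\in G^1$ and $w\in J$, let $\nu_f(w)$ be the number of solutions of $f(z)=w$ in $D$, counted with multiplicity. We first show:
\begin{itemize}
\item[($*$)] If $\nu_f$ is not constant on $J$, then there is an annulus $B_f$ separating $J$, with $\md B_f>\mu$, such that $\nu_f$ is constant on the part of $J$ in each side of $B_f$.
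\end{itemize}
Since $f(A)\subset N(G)$, the Schwarz--Pick lemma shows that $f\circ\gamma$ has length at most $\ell$ in $N(G)$. Let $w,w'\in J$ be distinct, and let $T$ be a M\"obius map sending them to $0,\infty$. By the argument principle, $\nu_f(w)-\nu_f(w')$ is the winding number of $T\circ f\circ\gamma$ about $0$. This number is unchanged when $f\circ\gamma$ is deformed within $N(G)$. Thus if $\nu_f$ is not constant, $f\circ\gamma$ is not null-homotopic, and Lemma~\ref{short} deforms it into an annulus $B_f$ which separates $J$ and has modulus greater than $\mu$. If $w,w'$ lie in the same side of $B_f$, they lie in a connected set which misses the deformed curve, and the winding number is zero. This proves ($*$). Note that $B_f$ is not of first level.

We claim that
\begin{equation}\label{claim}
\nu_f\text{ vanishes at two points of }Y\text{ for every }f\in G^1 .
\end{equation}
For the identity this is the choice of $D$. Assume it for $f$, fix $i\in I$, and put $h=g_i\circ f$. Let
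$$P=f(D)\cap J=\{w\in J:\nu_f(w)>0\}.$$
If $P\neq\emptyset$, then $\nu_f$ is not constant. By ($*$), $P$ then lies in one side $E$ of $B_f$, while the other side contains the two points of $Y$ where $\nu_f$ vanishes. Since $B_f$ is not of first level, $g_i(E)$ contains at most one point of $Y_i$. So, whether or not $P$ is empty, $g_i(P)$ contains at most one point of $Y_i$. By \eqref{step}, $\nu_h$ vanishes at two points of $Y_i$.

If $\nu_h$ were positive at two points of $Y$, it would not be constant, and $B_h$ would have two points of $Y$ in one side and two points of $Y_i$ in the other. Then $B_h$ would be of first level, which it is not. So $\nu_h$ vanishes at two points of $Y$, and \eqref{claim} follows by induction on word length.

Now let $(f_k)$ be a sequence in $G$. By \eqref{claim}, after passing to a subsequence, all $f_k$ omit the same two points of $Y$ on $D$. They omit them on $A$ as well, since $f_k(A)\subset N(G)$. After composing with a fixed M\"obius map, we may regard the $f_k$ as holomorphic functions without zeros on $D\cup A$. As $A\subset N(G)$, a further subsequence converges locally uniformly on $A$, either to a holomorphic function or to $\infty$. Thus $(f_k)$ or $(1/f_k)$ converges uniformly on $\gamma$ to a finite limit, and by the maximum principle it converges uniformly on $D$. Hence $G$ is normal on $D$.
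\end{proof}

To bound $\mu$ one does not need to know $J(G)$. Any known subset of it obstructs annuli, as the next three corollaries illustrate. In each of them $G=\langle g_i:i\in I\rangle$ is non-elementary.

\begin{corollary}\label{X}
Let $X\subset J(G)$ be compact. Suppose that for each $i$ there is a three-point set $Y_i$ with $Y_i\cup g_i^{-1}(Y_i)\subset X$. Then $M(J(G))\le M(X)+1$.
\end{corollary}

\begin{proof}
Choose $Y\subset X$. Every annulus of first level separates $X$.
\end{proof}

\begin{corollary}\label{sub}
If each $g_i$ belongs to a non-elementary subsemigroup $H_i$ of $G$, then
$$M(J(G))\le M\Bigl(\,\overline{\textstyle\bigcup_{i\in I}J(H_i)}\,\Bigr)+1.$$
When $\deg g_i\ge2$ one may take $J(H_i)=J(g_i)$.
\end{corollary}

\begin{proof}
We have $g_i^{-1}(J(H_i))\subset J(H_i)\subset J(G)$, so Corollary~\ref{X} applies with any $Y_i\subset J(H_i)$.
\end{proof}

\begin{corollary}\label{mixed}
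Let $L,m<\infty$ and $\delta>0$. Suppose that each generator $g_i$ satisfies at least one of the following:
\begin{itemize}
\item[(i)] $\Lip g_i\le L$;
\item[(ii)] $g_i$ belongs to a non-elementary subsemigroup $H_i$ of $G$ such that $M(J(H_i))\le m$ and $\diam J(H_i)\ge\delta$.
\end{itemize}
Then $J(G)$ is uniformly perfect.
\end{corollary}

\begin{proof}
Choose any $Y$, and let $t$ be the least distance between its points. Take $Y_i=Y$ if (i) holds, and $Y_i\subset J(H_i)$ otherwise. Let $A$ be of first level, with $i$ and $E$ as in Definition~\ref{first}. In case (i), $\diam E\ge t/L$. In case (ii), $E$ meets $J(H_i)$, so either $A$ separates $J(H_i)$ and $\md A\le m$, or $E\supset J(H_i)$ and $\diam E\ge\delta$. The other side of $A$ has diameter at least $t$. Theorem~\ref{teich} now shows that $\mu<\infty$.
\end{proof}

The theorem of~\cite{St1} is the case in which every generator satisfies (i). Condition (ii) holds, for instance, for every map of degree at least two whose Julia set is connected and has diameter at least $\delta$.

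\begin{example}\label{primes}
Let $G$ be generated by $h(z)=(z-10)^2+10$ and the maps $z^p$, where $p$ runs over the odd primes. The Julia sets of the generators form two circles, so $J(G)$ is uniformly perfect by Corollary~\ref{sub}. It is disconnected, since it meets both of the discs $\{|z|\le3\}$ and $\{|z-10|\le6\}$, whose union is backward invariant. Every prime divides the degree of some element of $G$. Hence any generating set of $G$, or of a larger rational semigroup, has unbounded degrees. Such a set is not compact and has no Lipschitz bound, even after conjugation. Also, the critical value $10$ of $h$ escapes to $\infty$ under $z^3$, so $G$ is not postcritically bounded. Thus the theorems of \cite{St1,Fl,Su1,Su2} quoted in the introduction do not apply.
\end{example}

When there is a Lipschitz bound, a suitable marking gives an estimate which depends on nothing else, not even on the diameter of $J(G)$.

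\begin{theorem}\label{lip}
Let $G=\langle g_i:i\in I\rangle$ be a non-elementary rational semigroup with $\Lip g_i\le L$ for all $i$. Then
$$M(J(G))\le\frac3{2\pi}\log L+2 .$$
\end{theorem}

\begin{proof}
Let $J=J(G)$ and $d=\diam J$. Choose $p,p'\in J$ with $\chi(p,p')=d$, and put $t=d/(2L+2)$. We claim that some $q\in J$ is at distance at least $t$ from both $p$ and $p'$.

Otherwise $J$ is covered by the open discs $U,U'$ of radius $t$ about $p,p'$. Put $P=J\cap U$ and $P'=J\cap U'$. Any point of $P$ is at distance greater than $d-2t=2Lt$ from any point of $P'$, whereas $g_i(P)$ and $g_i(P')$ have diameter at most $2Lt$. So each of these images meets at most one of $P,P'$. By \eqref{step} and induction, for every $f\in G^1$ the set $f(U)\cap J$ lies in $P$ or in $P'$. Thus on $U$ each element of $G$ omits $P'$ or omits $P$. Both sets are infinite because $J$ is perfect, so $G$ is normal on $U$ by Montel's theorem. This contradicts $p\in J$ and proves the claim.

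Take $Y=Y_i=\{p,p',q\}$, and let $A$ be of first level. One side of $A$ contains points $b,b'\in Y$ with $\chi(b,b')\ge t$. The other contains points $a,a'\in J$ which some $g_i$ sends to different points of $Y$, so that $\chi(a,a')\ge t/L$. All four points lie in $J$, and Theorem~\ref{teich} gives
$$e^{2\pi\md A}\le16\Bigl(1+\frac{Ld^2}{t^2}\Bigr)=16\bigl(1+4L(L+1)^2\bigr)\le272L^3 .$$
Since $272<e^{2\pi}$, we get $\mu\le\frac3{2\pi}\log L+1$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}\label{sharp}
For $L>6$ let
$$\varphi(z)=\frac1L\cdot\frac{z-1}{z+1},\qquad\psi(z)=\frac Lz,\qquad G=\langle\varphi^{-1},\psi\rangle .$$
Then $G$ is non-elementary, both generators have Lipschitz constant $L$, and
$$M(J(G))\ge\frac3{2\pi}\log L-\frac14 .$$
So Theorem~\ref{lip} is sharp up to the additive constant, even for two generators.
\end{example}

\begin{proof}
The maps $(z-1)/(z+1)$ and $1/z$ are rotations of the sphere, and $z\mapsto Lz$ has Lipschitz constant $L$. This gives the statement about the generators.

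Let $D_0=\{|z|\le2/L\}$ and $D_1=\{|z|\ge L^2/2\}\cup\{\infty\}$. The involution $\psi$ interchanges these discs. Since $|z-1|<2|z+1|$ when $|z|<1/3$ or $|z|>3$, the map $\varphi$ sends both discs into the interior of $D_0$. Hence $D_0\cup D_1$ is backward invariant under $G$, and so contains $J(G)$.

The map $\varphi$ has an attracting fixed point $a\in D_0$, which is repelling for $\varphi^{-1}$ and so lies in $J(G)$. By backward invariance $J(G)$ also contains $\psi(a)\in D_1$ and $\varphi(\psi(a))\in D_0\setminus\{a\}$. Thus $G$ is non-elementary, and the annulus between $D_0$ and $D_1$ separates $J(G)$. Its modulus is $\frac1{2\pi}\log(L^3/4)$.
\end{proof}

\section{Quasiregular semigroups}

Let $n\ge2$, and give the unit sphere $S^n\subset\R^{n+1}$ the metric $|x-y|$. A $K$-quasiregular semigroup is a semigroup of nonconstant $K$-quasiregular self-maps of $S^n$. Unlike~\cite{Fl}, we allow injective elements. The sets $N(G)$ and $J(G)$ are defined as before. Since the maps are open, we again have $f(N(G))\subset N(G)$ for $f\in G$.

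For an open set $V\ne S^n$ and a compact set $E\subset V$, let $\capa(V,E)$ be the infimum of $\int|\nabla u|^n$ over Lipschitz functions $u$ with compact support in $V$ and $u=1$ on $E$. A ring is a domain $R$ whose complement has two components $E,E'$, and its capacity is $\capa(R\cup E,E)$, which is symmetric in $E$ and $E'$. A compact set $X$ with at least two points is uniformly perfect if the capacities of the rings separating it have a positive lower bound. Considering round rings, we see that there is then $c\in(0,1)$ such that
\begin{equation}\label{metric}
X\cap\{y:cr\le|y-x|\le r\}\neq\emptyset\qquad(x\in X,\ 0<r\le\diam X).
\end{equation}
Every nondegenerate continuum satisfies \eqref{metric} with $c=1/2$.

\begin{othertheorem}[\cite{Ri}, Section II.10; \cite{Mi}]\label{qrfacts}
If $f$ is nonconstant and $K$-quasiregular and $f(V)\neq S^n$, then $\capa(f(V),f(E))\le K\capa(V,E)$. A family of $K$-quasiregular maps from a domain to $S^n$ which all omit the same infinite set is normal.
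\end{othertheorem}

The next lemma is a form of the known fact that uniformly perfect sets are uniformly thick in the sense of capacity (see J\"arvi and Vuorinen~\cite{JV}). We include a proof.

\begin{lemma}\label{energy}
Let $X\subset S^n$ be uniformly perfect and let $\delta>0$. There is $\varepsilon>0$ such that every Lipschitz function $u$ with $\int|\nabla u|^n<\varepsilon$ has the following properties.
\begin{itemize}
\item[(a)] If $u(X)\subset\{0,1\}$, then $u$ is constant on $X$.
\item[(b)] If $u=0$ on $X$ and $u=1$ on a continuum $\Gamma$, then $\diam\Gamma<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u_B$ for the mean of $u$ over a ball $B$. If $B'\subset B$ are balls whose radii have ratio at least $\theta$, the Poincar\'e inequality gives
\begin{equation}\label{poin}
|u_{B'}-u_B|\le C(n,\theta)\,\|\nabla u\|_{L^n(B)} .
\end{equation}
Let $Z$ be a compact set satisfying \eqref{metric}, let $x\in Z$, and let $0<r\le\diam Z$. We claim that there is $z\in Z$ with $|z-x|\le r$ and
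\begin{equation}\label{chain}
|u(z)-u_{B(x,r)}|\le C(n,c)\,\|\nabla u\|_{n}.
\end{equation}
Applying \eqref{metric} with $r/2$, we find two disjoint open balls of radius $cr/4$, centered on $Z$, inside $B_0=B(x,r)$. One of them, $B_1$, carries at most half of $\int_{B_0}|\nabla u|^n$. Repeating this gives balls $B_0\supset B_1\supset\cdots$ which shrink to a point $z\in Z$. By \eqref{poin}, $|u_{B_{k+1}}-u_{B_k}|\le C2^{-k/n}\|\nabla u\|_n$, and summing proves \eqref{chain}.

For (a), suppose that $u$ takes both values on $X$. Choose $p,q\in X$ with $u(p)=0$, $u(q)=1$ and $r=|p-q|$ minimal. Then $u=0$ on $X\cap\overline B(p,r/2)$ and $u=1$ on $X\cap\overline B(q,r/2)$. Apply \eqref{chain} to these two balls, and compare their means with that over $B(p,2r)$ by \eqref{poin}. We obtain $1\le C\|\nabla u\|_n$, where $C$ depends only on $n$ and $X$.

For (b), suppose that $\diam\Gamma\ge\delta$. Apply \eqref{chain} to $X$ with radius $\diam X$ and to $\Gamma$ with radius $\delta$, and compare both means with the mean over $S^n$. Again $1\le C\|\nabla u\|_n$, where $C$ now depends only on $n$, $X$ and $\delta$.
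\end{proof}

\begin{theorem}\label{qr}
Let $G=\langle g_i:i\in I\rangle$ be a $K$-quasiregular semigroup on $S^n$. Then $J(G)$ is uniformly perfect if and only if there are a uniformly perfect set $X\subset J(G)$ and a number $\delta>0$ such that
\begin{equation}\label{cond}
X\not\subset g_i(\Gamma)
\end{equation}
for every $i\in I$ and every continuum $\Gamma\subset S^n\setminus X$ with $\diam\Gamma<\delta$.
\end{theorem}

\begin{proof}
For necessity take $X=J(G)$. For sufficiency take $\varepsilon$ from Lemma~\ref{energy}, and suppose that a ring $R$ of capacity less than $\varepsilon/K$ separates $J(G)$. By (a), $R$ does not separate $X$. Let $E$ be the component of $S^n\setminus R$ which misses $X$, and put $V=R\cup E$. For $f\in G^1$ we have $f(R)\subset N(G)$, and so $f(V)\cap X=f(E)\cap X$.

Suppose that $f\in G^1$ satisfies $X\not\subset f(E)$. Then $f(V)\neq S^n$. By Theorem~\ref{qrfacts} there is a Lipschitz function $u$ with $\int|\nabla u|^n<\varepsilon$ which is $1$ on $f(E)$ and $0$ off $f(V)$. On $X$ it takes only the values $0$ and $1$, and it does take the value $0$. By (a) it vanishes on $X$, so $f(E)\cap X=\emptyset$. By (b), $\diam f(E)<\delta$. Now \eqref{cond} gives $X\not\subset g_i(f(E))$ for every $i$.

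Starting from the identity, we conclude by induction that $f(V)\cap X=\emptyset$ for all $f\in G$. By Theorem~\ref{qrfacts}, $G$ is normal on $V$. This is impossible, since $E$ meets $J(G)$.
\end{proof}

\begin{corollary}\label{qrcor}
Let $X\subset J(G)$ be uniformly perfect. Suppose that, apart from an equicontinuous family of generators, each $g_i$ satisfies $g_i^{-1}(y_i)\subset X$ for some $y_i\in X$. Then $J(G)$ is uniformly perfect.
\end{corollary}

\begin{proof}
Choose $\delta$ so that the equicontinuous generators map sets of diameter less than $\delta$ to sets of diameter less than $\diam X$. For the remaining generators, $y_i\notin g_i(\Gamma)$ whenever $\Gamma$ misses $X$. So \eqref{cond} holds.
\end{proof}

If $g\in G$ is not injective, then $J(g)$ is uniformly perfect by the theorem of Fletcher and Nicks~\cite{FN}. Taking $X=J(g)$ recovers Fletcher's theorem. Taking $X=\overline{\bigcup_iJ(g_i)}$ shows that, for non-injective generators in any dimension, $J(G)$ is uniformly perfect whenever this set is.

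\section{Applications}

The limit set of a non-elementary M\"obius group is its Julia set. As noted in~\cite{St1}, the only Kleinian groups to which the Lipschitz condition applies are the finitely generated ones. Corollary~\ref{mixed} has no such limitation, and immediately gives the following.

\begin{corollary}
Let a non-elementary M\"obius group be generated by finitely many elements together with non-elementary subgroups whose limit sets $\Lambda_j$ satisfy $\sup_jM(\Lambda_j)<\infty$ and $\inf_j\diam\Lambda_j>0$. Then its limit set is uniformly perfect.
\end{corollary}

Next consider an IFS
$$\varphi_i(z)=a_i+\lambda_i(z-a_i),\qquad 0<|\lambda_i|<1,\quad i\in I .$$
Its attractor $S$ is the closure of the set of fixed points of all finite compositions. We assume that $S$ is bounded and has Euclidean diameter $d>0$. Then $G=\langle\varphi_i^{-1}:i\in I\rangle$ is non-elementary and $S=J(G)$ (see \cite[Remark~2.3]{St1}). The union of the sets $\varphi_i(S)$ is a dense subset of $S$. We call the system \emph{separated} if the sets $\varphi_i(U)$ are pairwise disjoint for some open set $U\supset S$. The Lipschitz condition would force $\inf|\lambda_i|>0$, which the next result does not require.

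\begin{theorem}\label{ifs}
Suppose that there is $c\in(0,1)$ such that
\begin{equation}\label{fix}
\text{if }\ |\lambda_i|d/c\le r\le cd,\ \text{ then }\ cr\le|a_j-a_i|\le r\ \text{ for some }j\in I .
\end{equation}
Then $S$ is uniformly perfect. For a separated system the converse also holds.
\end{theorem}

\begin{proof}
Take $Y_i=Y\subset S$. Let $t$ be the least Euclidean distance between the points of $Y$, and put $k=d/t\ge1$. Let $A$ be of first level. One side $E'$ of $A$ contains two points of $Y$, and the other side $E$ contains two points of some $\varphi_i(Y)$, one of which we call $a$. Choose $a'\in E\cap S$ to maximize $\rho=|a-a'|$. Then $\rho\ge|\lambda_i|t$.

Given $b\in E'\cap S$, there is $b'\in E'\cap Y$ with $|b-b'|\ge t/2$. Theorem~\ref{teich} gives
$$|a-b|\ge Q\rho,\qquad\text{where }Q=\frac1{2k}\Bigl(\frac{e^{2\pi\md A}}{16}-1\Bigr).$$
In particular $Q\rho\le d$. Since $|a-a_i|\le|\lambda_i|d\le k\rho$, no $z\in S$ satisfies
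$$2k\rho<|z-a_i|<(Q-k)\rho.$$
If $Q>k+3k/c^2$, then $r=3k\rho/c$ lies in the range allowed in \eqref{fix}, and the resulting point $z=a_j$ does satisfy these inequalities. Hence $Q\le k+3k/c^2$. So $\mu<\infty$, and Theorem~\ref{main} applies.

Conversely, suppose that the system is separated and $S$ is uniformly perfect. Let $U$ contain the $\eta$-neighborhood of $S$, and put $\kappa=1+d/\eta$. For $j\neq i$ we have $a_i\notin\varphi_j(U)$, so every point of $\varphi_j(S)$ is at distance at least $\eta|\lambda_j|$ from $a_i$. This set contains $a_j$ and has diameter $|\lambda_j|d$, so
$$\kappa^{-1}|z-a_i|\le|a_j-a_i|\le\kappa|z-a_i|\qquad(z\in\varphi_j(S),\ j\ne i).$$
By uniform perfectness there is $c_0\in(0,1)$ such that, for all $i$ and $0<s\le d/2$, the annulus $\{c_0s<|z-a_i|<s\}$ meets $S$. It therefore meets some $\varphi_j(S)$, and $j\ne i$ if $c_0s\ge|\lambda_i|d$. Taking $s=r/\kappa$ gives \eqref{fix} with $c=c_0/(2\kappa^2)$.
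\end{proof}

\begin{example}
For $i\ge1$ let $a_i=2^{-i}$ and $0<|\lambda_i|\le2^{-i}/10$. The system is separated, with $U$ the unit disc. By Theorem~\ref{ifs}, its attractor is uniformly perfect if and only if $\inf_i2^i|\lambda_i|>0$.
\end{example}

We do not know the best additive constant in Theorem~\ref{lip}. Since Example~\ref{sharp} uses M\"obius generators, one may also ask for the best coefficient of $\log L$ when all generators have degree at least two.

\end{document}
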